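\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\d}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Smaller Constant for the Affine Banach--Mazur Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_n$ be the largest affine Banach--Mazur distance between two convex bodies in $\R^n$. Song and Zhang recently showed that $D_n\le 9.6n$ and raised the problem of finding the right constant. We prove that
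\[
 D_n\le c_0n+O(n^{4/5}),\qquad c_0=\tfrac53\left(\tfrac52\right)^{5/3}<7.68 .
\]
The proof needs no computer verification. When one of the two bodies has a barrier of parameter $o(n)$, it gives distance at most $(e+o(1))n$. The gap to the lower bound $D_n\ge n$ remains open.
\end{abstract}

\section{Introduction}

Let $K,L\subset\R^n$ be convex bodies, $n\ge2$. Their affine Banach--Mazur distance $\dBM(K,L)$ is the least $\lambda\ge1$ such that
\[
 K'\subseteq L'\subseteq\lambda K'
\]
for some invertible affine images $K'$ of $K$ and $L'$ of $L$. No symmetry is assumed. We study the diameter
\[
 D_n:=\sup_{K,L}\dBM(K,L),
\]
and in particular the ratio $D_n/n$ for large $n$.

John's theorem~\cite{joh48} gives $D_n\le n^2$, and the simplex and the ball show that $D_n\ge n$~\cite{lei59}. Litvak and Tomczak-Jaegermann (see~\cite{blps99}) lowered the exponent to $3/2$, and Rudelson~\cite{rud00} lowered it to $4/3$, both up to logarithmic factors. Bizeul and Klartag~\cite{bk25} reached the exponent $1$ with a polylogarithmic loss, which Bizeul~\cite{biz26} reduced to a single logarithm. In November 2026, Song and Zhang~\cite{sz26} removed the logarithm and proved $D_n\le9.6n$. One step of their argument is a computer verification over more than $10^5$ boxes.

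The leading constant is known to be $1$ in some special cases. Gordon, Litvak, Meyer and Pajor~\cite{glmp04} proved the bound $n$ when one body is centrally symmetric, and for all pairs if $\lambda$ is allowed to be negative. Lassak~\cite{las11} proved the bound $n+2$ when one body is a simplex. We refer to the survey of Lassak and Szarek~\cite{ls26} for more background.

\subsection{Our results}

We lower the leading constant for arbitrary pairs of bodies.

\begin{theorem}[Main result, informal version of Theorem~\ref{thm:main}]\label{thm:main_informal}
We have $D_n\le c_0n+O(n^{4/5})$, where $c_0=\frac53(\frac52)^{5/3}=7.675\ldots$. In particular, $\limsup_{n\to\infty}D_n/n<7.68$.
\end{theorem}

The geometry of $K$ enters the constant only through the parameter of a barrier function (Definition~\ref{def:barrier}). Every body has a barrier of parameter $n+1$, and some have much better ones.

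\begin{theorem}[Bodies with a good barrier, informal version of Theorem~\ref{thm:barrier}]\label{thm:barrier_informal}
If $K$ has a barrier of parameter $o(n)$, then $\dBM(K,L)\le(e+o(1))n$ for every $L$. This applies to every $n$-dimensional affine image of the set of $m\times m$ density matrices with $m=o(n)$.
\end{theorem}

The error term in Theorem~\ref{thm:main} is explicit, and the resulting bound is below $9.6n$ for all $n\ge2400$. We claim no improvement on~\cite{sz26} in smaller dimensions. We also do not determine the optimal constant: we can neither prove nor disprove that $D_n=(1+o(1))n$.

\begin{table}[!ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Year & Author & Reference & Bound on $D_n$\\
\hline
1948 & John & \cite{joh48} & $\le n^2$\\
1959 & Leichtweiss & \cite{lei59} & $\ge n$\\
1998 & Litvak and Tomczak-Jaegermann & see \cite{blps99} & $O(n^{3/2}\sqrt{\log n})$\\
1998 & Rudelson & \cite{rud00} & $O(n^{4/3}\log^9n)$\\
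2025--26 & Bizeul and Klartag & \cite{bk25} & $O(n\log^{7/2}n)$\\
2026 & Bizeul & \cite{biz26} & $O(n\log n)$\\
2026 & Song and Zhang & \cite{sz26} & $\le9.6n$\\
2026 & This paper & Theorem~\ref{thm:main_informal} & $\le7.68n+O(n^{4/5})$\\
\hline
\end{tabular}
\caption{Bounds on the affine Banach--Mazur diameter.}
\label{tab:history}
\end{table}

Our starting point is the method of~\cite{sz26}, which continues the determinant arguments of John~\cite{joh48} and Lewis~\cite{lew79}. One maximizes a penalized determinant over maps from $K$ into a dilate of $L$. One then tests the maximizer against a rank-one perturbation that is not infinitesimal, and pays for it with an exponential moment of a log-concave measure. All of this is due to Song and Zhang, and our barrier is a homogeneous form of their penalty.

In their argument the perturbation multiplies the determinant by a factor of the form $\eta+sP$. Here $P$ is the quantity to be bounded, $s$ is the step size, and $\eta$ may be as small as $-1$. The computer search limits the loss caused by negative values of $\eta$. Our contribution is a way to remove this loss asymptotically. We border the matrix with the $k+1$ vertices of a simplex in $L$ and with $k$ linear functionals. Each vertex gives a perturbation, and the corresponding numbers $\eta$ are barycentric coordinates, so they sum to one. Averaging the $k+1$ perturbations therefore leaves only an error $O(1/k)$ (Lemma~\ref{lem:average}). The border is then removed by a correction of rank $k$, which adds $k\sqrt{k+1}$ to the square root of the distance (Lemma~\ref{lem:remove}).

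\section{Preliminaries}\label{sec:prelim}

A convex body is a compact convex set with an interior point. We write $[k]:=\{1,\ldots,k\}$, and $\|\cdot\|$ is the Euclidean norm. Coordinates of $\R^{k+1}$ are indexed by $0,\ldots,k$, and $\one\in\R^{k+1}$ is the all-ones vector.

\begin{definition}[Widths and positive affine functions]\label{def:affine}
For a convex body $K\subset\R^n$ and $b\in\R^n$, set $w_K(b):=\max\{b^\top x:x\in K-K\}$. Let $\cA_+$ be the cone of affine functions on $\R^n$ that are nonnegative on $K$. Let $\cA_{++}$ be its interior, which consists of the affine functions that are strictly positive on $K$.
\end{definition}

By the separation theorem, $x\in K$ if and only if $d(x)\ge0$ for all $d\in\cA_+$. Likewise, $x\in K-K$ if and only if $b^\top x\le w_K(b)$ for all $b$.

Translations will play no role in our estimates, so we suppress them.

\begin{definition}[Containment up to translation]\label{def:preceq}
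For $S,T\subset\R^n$, write $S\preceq T$ if $S\subseteq T+u$ for some $u\in\R^n$.
\end{definition}

If $K$ is convex, $\alpha,\alpha'\ge0$, $S\preceq\alpha K$ and $S'\preceq\alpha'K$, then $S+S'\preceq(\alpha+\alpha')K$. Two such containments bound the distance.

\begin{fact}[Two containments]\label{fac:two}
Let $A$ be an invertible matrix with $AK\preceq\alpha L$ and $A^{-1}L\preceq\alpha'K$, where $\alpha,\alpha'>0$ and $\lambda:=\alpha\alpha'>1$. Then $\dBM(K,L)\le\lambda$.
\end{fact}
\begin{proof}
There are $u,w\in\R^n$ with $AK\subseteq\alpha L+u\subseteq\lambda AK+w$. Put $z:=w/(\lambda-1)$. Since $w+z=\lambda z$, translating by $z$ gives $AK+z\subseteq\alpha L+u+z\subseteq\lambda(AK+z)$.
\end{proof}

We compute perturbed determinants with the following standard form of Sylvester's identity.

\begin{fact}[Low-rank updates]\label{fac:sylvester}
If $\cM\in\R^{N\times N}$ is invertible and $U,V\in\R^{N\times r}$, then
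\[
\det(\cM+UV^\top)=\det\cM\cdot\det(I_r+V^\top\cM^{-1}U).
\]
\end{fact}

The next estimate is classical (see~\cite{kpb61}), and it serves the same purpose in~\cite{sz26}. Its proof uses Pr\'ekopa's theorem~\cite[Theorem~6]{pre73}: a marginal of a log-concave function is log-concave.

\begin{lemma}[Exponential moment]\label{lem:moment}
Let $Z\ge0$ be a linear function of a random vector with a log-concave density. If $\E[Z]<1$, then $\E[e^Z]\le(1-\E[Z])^{-1}$.
\end{lemma}
\begin{proof}
By Pr\'ekopa's theorem, $S(t):=\Pr[Z\ge t]$ is log-concave. As $S(0)=1$, this gives $S(u+v)\le S(u)S(v)$ for $u,v\ge0$. Integrating in $v$ yields $\int_u^\infty S(t)\,\d t\le S(u)\E[Z]$. For $j\ge1$,
\[
 \E[Z^{j+1}]=(j+1)j\int_0^\infty u^{j-1}\int_u^\infty S(t)\,\d t\,\d u
 \le(j+1)\E[Z]\,\E[Z^j],
\]
where the first step is Tonelli's theorem, and the second uses the preceding bound and $\E[Z^j]=j\int_0^\infty u^{j-1}S(u)\,\d u$. Hence $\E[Z^j]\le j!\,\E[Z]^j$ for all $j$. Summing the exponential series proves the claim.
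\end{proof}

\section{An improved upper bound for the diameter}\label{sec:upper}

This section proves the two theorems below. Barriers are defined in Section~\ref{sec:barriers}.

\begin{theorem}[Main result, formal version of Theorem~\ref{thm:main_informal}]\label{thm:main}
Let $c_0:=\frac53(\frac52)^{5/3}$. For all convex bodies $K,L\subset\R^n$ and all $k\in[n]$,
\[
 \dBM(K,L)\le\Big(\sqrt{(c_0+3.51/k)\,n}+k\sqrt{k+1}\Big)^2 .
\]
Consequently $D_n\le c_0n+O(n^{4/5})$, and $D_n<9.6n$ for $n\ge2400$.
\end{theorem}

\begin{theorem}[Formal version of Theorem~\ref{thm:barrier_informal}]\label{thm:barrier}
Let $K,L\subset\R^n$ be convex bodies, and suppose that $K$ has a barrier of parameter $\vartheta\le n+1$. Then
\[
 \dBM(K,L)\le e\big(\sqrt n+\sqrt{\vartheta/2}\big)^2+O(n^{4/5}),
\]
with an absolute implied constant. If $K$ is an affine image of the set of $m\times m$ density matrices and $m\le n+1$, one can take $\vartheta=m$.
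\end{theorem}

\subsection{Barriers}\label{sec:barriers}

A barrier measures how much room an affine function has before it stops being positive on $K$. The notion is modeled on the logarithmically homogeneous barriers of convex optimization~\cite{nn94}. We list only the properties that we use.

\begin{definition}[Barrier]\label{def:barrier}
A barrier of parameter $\vartheta>0$ for $K$ is a continuous function $\beta:\cA_+\to[0,\infty)$ with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item $\beta$ is positive and differentiable on $\cA_{++}$, and vanishes on $\cA_+\setminus\cA_{++}$.
\item $\beta(tR)=t^\vartheta\beta(R)$ for $t>0$.
\item For $R\in\cA_{++}$, let the linear functional $\ell_R$ be the differential of $\log\beta$ at $R$. If $d\in\cA_+$ and $\ell_R(d)<1$, then
\[
 R-d\in\cA_{++}\qquad\text{and}\qquad\beta(R-d)\ge(1-\ell_R(d))\,\beta(R).
\]
\end{enumerate}
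\end{definition}

The first barrier in the next lemma comes from the characteristic function of the cone over $K$; see~\cite{gul96,be14} for its role in optimization. A density matrix is a positive semidefinite Hermitian matrix of trace one.

\begin{lemma}[Existence of barriers]\label{lem:barrier}
Every convex body $K\subset\R^n$ has a barrier of parameter $n+1$. If $K$ is an affine image of the set of $m\times m$ density matrices, it also has a barrier of parameter $m$.
\end{lemma}
\begin{proof}
Let $C:=\{(tx,t):x\in K,\ t\ge0\}\subset\R^{n+1}$. For an affine function $R$, let $\widetilde R$ be the linear function on $\R^{n+1}$ with $\widetilde R(x,1)=R(x)$. Set
\[
 I(R):=\int_Ce^{-\widetilde R(z)}\,\d z\in(0,\infty].
\]
For $R\in\cA_{++}$ we have $I(R)=n!\int_KR(x)^{-n-1}\,\d x$, which is finite and smooth in $R$. If $R(x_0)\le0$ for some $x_0\in K$, then $I(R)=\infty$. Indeed, translating a ball in $C$ along the ray through $(x_0,1)$ keeps it in $C$ and does not decrease the integral over it, and infinitely many such translates are disjoint.

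Set $\beta:=1/I$. Fatou's lemma gives continuity at the boundary of $\cA_+$, so (B1) holds. Scaling gives (B2) with $\vartheta=n+1$. For (B3), let $Z$ be the value of $\widetilde d$ at a random point of $C$ with the log-concave density $e^{-\widetilde R}/I(R)$. Then $Z\ge0$ and $\ell_R(d)=\E[Z]$. If $\ell_R(d)<1$, then
\[
 I(R-d)=I(R)\,\E[e^Z]\le I(R)/(1-\ell_R(d)),
\]
where the first step is the definition of $I$ and the second is Lemma~\ref{lem:moment}. In particular $I(R-d)$ is finite, so $R-d\in\cA_{++}$.

Now let $K=\{\pi(\rho):\rho\text{ a density matrix}\}$ with $\pi$ affine. Each affine function $R$ determines a unique Hermitian matrix $\widehat R$ with $R(\pi(\rho))=\tr(\widehat R\rho)$ for all $\rho$. The map $R\mapsto\widehat R$ is linear, and $\min_KR$ is the least eigenvalue of $\widehat R$. Set $\beta(R):=\det\widehat R$. Then (B1) and (B2) hold with $\vartheta=m$. If $\mu_1,\ldots,\mu_m\ge0$ are the eigenvalues of $\widehat R^{-1/2}\widehat d\,\widehat R^{-1/2}$, then $\ell_R(d)=\sum_i\mu_i$. When this sum is less than one, $\widehat R-\widehat d$ is positive definite and $\beta(R-d)/\beta(R)=\prod_i(1-\mu_i)\ge1-\sum_i\mu_i$.
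\end{proof}

\subsection{A maximizing bordered map}\label{sec:maximizer}

In Sections~\ref{sec:maximizer}--\ref{sec:remove} we fix convex bodies $K,L\subset\R^n$, translated so that $0\in\operatorname{int}L$. We also fix a barrier $\beta$ of parameter $\vartheta$ for $K$, an integer $k\in[n]$ and a real number $\gamma>0$.

We optimize over a map from $K$ into a dilate of $L$ together with a border of size $k$.

\begin{definition}[Configurations]\label{def:config}
A configuration consists of the following data.
\begin{enumerate}
\item A number $H>0$ and an affine function $D$ with $0\le D\le H$ on $K$.
\item An affine map $f:\R^n\to\R^n$ such that $f(x)\in D(x)L$ for all $x\in K$.
\item Points $y_0,\ldots,y_k\in L$ and vectors $b_1,\ldots,b_k\in\R^n$ with $w_K(b_i)\le1$.
\end{enumerate}
Let $A$ be the linear part of $f$. Let $Y:=(y_0,\ldots,y_k)$ and $B:=(b_1,\ldots,b_k)$, viewed as matrices with these columns.
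\end{definition}

Since $L$ is convex and contains $0$, every configuration satisfies $f(K)\subseteq HL$. Thus
\begin{equation}\label{eq:forward}
 AK\preceq HL .
\end{equation}

The objective rewards a large bordered determinant, and it rewards the room $H-D$ left for perturbations.

\begin{definition}[Bordered matrix and objective]\label{def:objective}
For a configuration, set
\[
 \cM:=\begin{pmatrix}A&Y\\0&\one^\top\\B^\top&0\end{pmatrix},
 \qquad
 \Phi:=|\det\cM|\cdot\beta(H-D)^\gamma\cdot e^{-H}.
\]
The square matrix $\cM$ maps $\R^n\times\R^{k+1}$ to $\R^n\times\R\times\R^k$.
\end{definition}

Homogeneity determines the value of $H$ at a maximizer.

\begin{lemma}[Existence of a maximizer]\label{lem:maximizer}
The objective $\Phi$ attains its maximum, which is positive. Every maximizer has
\[
 H=n-k+\gamma\vartheta .
\]
\end{lemma}
\begin{proof}
We first find a configuration with $\Phi>0$. Take $D=1$, $H=2$ and $f(x)=\varepsilon x$, with $\varepsilon>0$ so small that $\varepsilon K\subseteq L$. Take small linearly independent $b_1,\ldots,b_k$, and set $y_0:=0$ and $y_i:=b_i$. Suppose that $\cM(p,\eta)=0$. Then $\varepsilon p=-\sum_{i\in[k]}\eta_ib_i$, and $p$ is orthogonal to every $b_i$. Hence $p=0$ and $\eta_1=\cdots=\eta_k=0$, and $\one^\top\eta=0$ gives $\eta_0=0$. So $\cM$ is invertible and $\Phi>0$.

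The configurations with $H=1$ form a closed set. This set is bounded, since $0\le D\le1$ on $K$, $f(K)\subseteq L$, and $K$ has an interior point. By continuity, $\Phi$ has a maximum on it.

Every configuration arises from one with $H=1$ by multiplying $(f,D,H)$ by some $t>0$. The effect on $\cM$ is to multiply the first $n$ columns by $t$ and the last $k$ rows by $1/t$. So $\det\cM$ is multiplied by $t^{n-k}$. By (B2), $\Phi$ is multiplied by $t^{n-k+\gamma\vartheta}e^{1-t}$, and this factor is largest exactly at $t=n-k+\gamma\vartheta$.
\end{proof}

From now on we fix a maximizer and set $R:=H-D$. As $\Phi>0$, the matrix $\cM$ is invertible and $R\in\cA_{++}$. The differential of the barrier at $R$ selects a center for $K$.

\begin{lemma}[The center]\label{lem:center}
There is a point $\bar x\in\R^n$ with $\gamma\ell_R(d)=d(\bar x)$ for every affine function $d$. Moreover, $d(\bar x)>0$ for every nonzero $d\in\cA_+$.
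\end{lemma}
\begin{proof}
Since $R\in\cA_{++}$, we may vary $H$ slightly in both directions while keeping the other data fixed. The derivative of $\log\Phi$ in $H$ must vanish, so $\gamma\ell_R(1)=1$. A linear functional on the affine functions that takes the value $1$ on the constant $1$ is evaluation at a point. This defines $\bar x$.

Suppose that $d\in\cA_+$ and $d(\bar x)\le0$. Then (B3) gives $R-td>0$ on $K$ for all $t>0$. So $d$ vanishes on $K$, and hence everywhere.
\end{proof}

\subsection{Determinant perturbations and an averaging identity}\label{sec:perturbation}

We next name the blocks of $\cM^{-1}$. The map $p$ below acts as an inverse of $A$ modulo the border.

\begin{definition}[Coordinates]\label{def:coordinates}
For $v\in\R^n$, define $(p(v),\eta(v))\in\R^n\times\R^{k+1}$ to be $\cM^{-1}(v,1,0)$. Thus $p$ and $\eta$ are affine maps, and
\begin{equation}\label{eq:p_eta}
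 Ap(v)+Y\eta(v)=v,\qquad\sum_{j=0}^k\eta_j(v)=1,\qquad B^\top p(v)=0 .
\end{equation}
For $i\in[k]$, define $(X_i,Z_i):=\cM^{-1}(0,0,e_i)$. The matrices $X$ and $Z$ with these columns satisfy
\begin{equation}\label{eq:XZ}
 AX+YZ=0,\qquad\one^\top Z=0,\qquad B^\top X=I_k .
\end{equation}
\end{definition}

Note that $p(y_j)=0$ and $\eta(y_j)=e_j$. Exchanging a single element of the border controls $\eta$ and $X$.

\begin{lemma}[Border exchanges]\label{lem:exchange}
We have $|\eta_j(y)|\le1$ for all $y\in L$ and $0\le j\le k$. Also $X_i\in K-K$ for all $i\in[k]$.
\end{lemma}
\begin{proof}
By Cramer's rule, replacing $y_j$ by $y$ multiplies $\det\cM$ by $\eta_j(y)$. Similarly, replacing $b_i$ by a vector $b$ with $w_K(b)\le1$ multiplies $\det\cM$ by $b^\top X_i$. Neither change affects the other factors of $\Phi$. Maximality gives $|\eta_j(y)|\le1$, and $|b^\top X_i|\le w_K(b)$ for all $b$ by homogeneity.
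\end{proof}

The main perturbation changes the map and the border together. The vertex $y_j$ leaves the border and becomes the direction of a rank-one term in the map, while a new point $y$ takes its place.

\begin{lemma}[Averaging identity]\label{lem:average}
Let $a,y\in\R^n$ and $s\in\R$. For $0\le j\le k$, let $\cM_j$ be obtained from $\cM$ by replacing $A$ with $A+sy_ja^\top$, and the column $y_j$ of $Y$ with $y$. Then
\begin{equation}\label{eq:average}
 \sum_{j=0}^k\frac{\det\cM_j}{\det\cM}=1-s\,a^\top\big(k\,p(y)+p(0)\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\cM_j=\cM+u_1v_1^\top+u_2v_2^\top$, where
\[
 u_1:=(sy_j,0,0),\qquad v_1:=(a,0),\qquad u_2:=(y-y_j,0,0),\qquad v_2:=(0,e_j).
\]
Write $u_1=s((y_j,1,0)-(0,1,0))$ and $u_2=(y,1,0)-(y_j,1,0)$. Definition~\ref{def:coordinates} then gives
\[
 \cM^{-1}u_1=s\big(-p(0),\,e_j-\eta(0)\big),\qquad\cM^{-1}u_2=\big(p(y),\,\eta(y)-e_j\big).
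\]
Therefore
\begin{align*}
 \frac{\det\cM_j}{\det\cM}
 &=\det\begin{pmatrix}1-s\,a^\top p(0)&a^\top p(y)\\ s(1-\eta_j(0))&\eta_j(y)\end{pmatrix}\\
 &=\eta_j(y)\big(1-s\,a^\top p(0)\big)-s\big(1-\eta_j(0)\big)\,a^\top p(y),
\end{align*}
where the first step is Fact~\ref{fac:sylvester} with $r=2$ and the second expands the determinant. By Eq.~\eqref{eq:p_eta}, $\sum_j\eta_j(y)=1$ and $\sum_j(1-\eta_j(0))=k$. Summing over $j$ gives Eq.~\eqref{eq:average}.
\end{proof}

The term $p(0)$ in Eq.~\eqref{eq:average} does not depend on $a$ or $y$. It therefore contributes only a translation to the containment that we now derive.

\begin{lemma}[Reverse containment modulo the border]\label{lem:reverse}
We have $p(L)\preceq PK$, where
\begin{equation}\label{eq:P}
 M:=\Big(1+\frac1\gamma\Big)^{\gamma},\qquad
 P:=\Big(1+\frac1\gamma\Big)\Big(M+\frac{M-1}k\Big).
\end{equation}
\end{lemma}
\begin{proof}
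Set $s:=\gamma/(1+\gamma)$. Fix $y\in L$ and $d\in\cA_+$ with $d(\bar x)=1$, and write $d(x)=d(0)+a^\top x$. By Lemma~\ref{lem:center}, $\ell_R(sd)=1/(1+\gamma)<1$. So (B3) gives
\begin{equation}\label{eq:cost}
 R-sd\in\cA_{++},\qquad
 \beta(R-sd)^\gamma\ge\Big(\frac\gamma{1+\gamma}\Big)^\gamma\beta(R)^\gamma=\frac{\beta(R)^\gamma}M .
\end{equation}

For $0\le j\le k$, change the maximizer as follows. Replace $f$ by $x\mapsto f(x)+s\,d(x)y_j$ and $D$ by $D+sd$. Then replace the border point $y_j$ by $y$, and keep everything else. This is again a configuration. Indeed, $0\le D+sd\le H$ on $K$ by Eq.~\eqref{eq:cost}, and for $x\in K$ convexity gives
\[
 f(x)+s\,d(x)y_j\in D(x)L+s\,d(x)L=(D+sd)(x)\,L .
\]
Its bordered matrix is the matrix $\cM_j$ of Lemma~\ref{lem:average}. Maximality and Eq.~\eqref{eq:cost} give $|\det\cM_j|\le M|\det\cM|$. Summing over $j$ and applying Eq.~\eqref{eq:average}, we get
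\[
 1-s\,a^\top\big(k\,p(y)+p(0)\big)\le(k+1)M .
\]

Set $q:=p(y)+p(0)/k$. Then
\[
 d(\bar x+q/P)=1+\frac{a^\top q}P\ge1-\frac{(k+1)M-1}{ksP}=0,
\]
where the first step uses $d(\bar x)=1$, the second is the preceding inequality, and the third is the definition of $P$. By Lemma~\ref{lem:center}, every nonzero member of $\cA_+$ is a positive multiple of such a function $d$. Hence $\bar x+q/P\in K$. As $y\in L$ was arbitrary, $p(L)\subseteq PK-P\bar x-p(0)/k$.
\end{proof}

\subsection{Removing the border}\label{sec:remove}

The map $p$ is singular, and $A$ may be singular as well. We add a term of rank at most $k$ to $A$ so that the result is invertible and its inverse is close to $p$.

\begin{lemma}[Low-rank correction]\label{lem:remove}
Set $\kappa:=k\sqrt{k+1}$. For every $t>0$ there is an invertible matrix $A_t$ such that
\[
 A_tK\preceq\Big(H+\frac{t\kappa}2\Big)L,\qquad
 A_t^{-1}L\preceq\Big(P+\frac{2\kappa}t\Big)K .
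\]
\end{lemma}
\begin{proof}
Let $V:=\one^\perp\subset\R^{k+1}$, which has dimension $k$. By Eq.~\eqref{eq:XZ}, $Z$ maps $\R^k$ into $V$. Take a polar decomposition $Z=UQ$, where $U:\R^k\to V$ is a linear isometry and $Q$ is positive semidefinite. Set
\[
 W:=-tU,\qquad A_t:=A+YWB^\top .
\]
Then $W-Z=-U(tI_k+Q)$ is a bijection from $\R^k$ to $V$, and its inverse has operator norm at most $1/t$.

\emph{The forward containment.} Since $w_K(b_i)\le1$, there is $c\in\R^k$ with $B^\top K-c\subseteq[-\frac12,\frac12]^k$. For $x\in K$, the vector $\zeta:=W(B^\top x-c)$ lies in $V$ and has norm at most $t\sqrt k/2$. For each $j$,
\[
 |\zeta_j|=\Big|\zeta^\top\Big(e_j-\frac\one{k+1}\Big)\Big|\le\frac{t\sqrt k}2\sqrt{\frac k{k+1}}=:\rho,
\]
where the first step uses $\zeta\in V$ and the second is the Cauchy--Schwarz inequality. The numbers $\zeta_j+\rho$ are nonnegative and sum to $(k+1)\rho=t\kappa/2$. Hence
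\[
 Y\zeta+\rho Y\one=\sum_{j=0}^k(\zeta_j+\rho)y_j\in\frac{t\kappa}2L .
\]
So $YWB^\top K\preceq(t\kappa/2)L$. Adding Eq.~\eqref{eq:forward} proves the first containment.

\emph{The inverse.} For $v\in\R^n$, the vector $\eta(v)-\one/(k+1)$ lies in $V$. Set
\[
 \xi(v):=(W-Z)^{-1}\Big(\eta(v)-\frac\one{k+1}\Big),\qquad\bar y:=\frac{Y\one}{k+1}.
\]
Then
\begin{align*}
 A_t\big(p(v)+X\xi(v)\big)
 &=Ap(v)+AX\xi(v)+YW\xi(v)\\
 &=v-Y\eta(v)+Y(W-Z)\xi(v)\\
 &=v-\bar y,
\end{align*}
where the first step uses $B^\top p(v)=0$ and $B^\top X=I_k$, the second uses the first identities in Eqs.~\eqref{eq:p_eta} and~\eqref{eq:XZ}, and the third is the definition of $\xi$. Thus $A_t$ is surjective, hence invertible, and
\begin{equation}\label{eq:inverse}
 A_t^{-1}(v-\bar y)=p(v)+X\xi(v).
\end{equation}

\emph{The reverse containment.} For $y\in L$,
\[
 \|\xi(y)\|\le\frac1t\Big\|\eta(y)-\frac\one{k+1}\Big\|\le\frac{\|\eta(y)\|}t\le\frac{\sqrt{k+1}}t,
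\]
where the first step is the bound on $(W-Z)^{-1}$, the second holds because $\eta(y)-\one/(k+1)$ is the orthogonal projection of $\eta(y)$ onto $V$, and the third is Lemma~\ref{lem:exchange}. The same lemma gives $X_i=x_i-x_i'$ with $x_i,x_i'\in K$. So the segment $[-X_i,X_i]$ is a translate of $2[x_i',x_i]\subseteq2K$. Therefore
\[
 X\xi(L)\subseteq\frac{\sqrt{k+1}}t\sum_{i=1}^k[-X_i,X_i]\preceq\frac{2\kappa}tK .
\]
Together with Eq.~\eqref{eq:inverse} and Lemma~\ref{lem:reverse}, this proves the second containment.
\end{proof}

Balancing the two corrections gives a bound in terms of $k$, $\gamma$ and $\vartheta$ alone.

\begin{lemma}[General bound]\label{lem:general}
Suppose that $K$ has a barrier of parameter $\vartheta$. For every convex body $L$, every $k\in[n]$ and every $\gamma>0$,
\[
 \dBM(K,L)\le\Big(\sqrt{(n-k+\gamma\vartheta)P}+k\sqrt{k+1}\Big)^2,
\]
where $P$ is given by Eq.~\eqref{eq:P}.
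\end{lemma}
\begin{proof}
Take $t:=2\sqrt{H/P}$ in Lemma~\ref{lem:remove}. The product of the two dilation factors is $(\sqrt{HP}+\kappa)^2$, which exceeds $1$. Apply Fact~\ref{fac:two}, and substitute the value of $H$ from Lemma~\ref{lem:maximizer}.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

It remains to choose the parameters in Lemma~\ref{lem:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:barrier} we may take $\vartheta=n+1$. Choose $\gamma:=2/3$. Then $n-k+\gamma\vartheta\le5n/3$ because $k\ge1$. Also $1+1/\gamma=5/2$ and $M=(5/2)^{2/3}$. We have $c_0^3=390625/864<452.2<7.676^3$, so $c_0<7.676$. Hence
\[
 \frac53P=c_0+\frac{c_0-25/6}k<c_0+\frac{3.51}k,
\]
where the first step is Eq.~\eqref{eq:P} and the second uses the bound on $c_0$. Lemma~\ref{lem:general} now gives the stated inequality.

For $k:=\lceil n^{1/5}\rceil$, the quantities $n/k$, $k\sqrt{(k+1)n}$ and $k^2(k+1)$ are all $O(n^{4/5})$. Expanding the square gives $D_n\le c_0n+O(n^{4/5})$. For $k:=3$ and $n\ge2400$ we get
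\[
 \frac{D_n}n\le\Big(\sqrt{8.846}+\frac6{\sqrt{2400}}\Big)^2<(2.975+0.123)^2<9.6 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
For $\gamma>0$,
\[
 (1+\gamma)\log\Big(1+\frac1\gamma\Big)=1+\int_0^1\log\Big(1+\frac u\gamma\Big)\,\d u\le1+\log\Big(1+\frac1{2\gamma}\Big),
\]
where the first step evaluates the integral and the second is Jensen's inequality. By Eq.~\eqref{eq:P}, it follows that $P\le e(1+\frac1{2\gamma})(1+\frac1k)$. Choose $\gamma:=\sqrt{n/(2\vartheta)}$. Then
\[
 (n-k+\gamma\vartheta)P\le e\,(n+\gamma\vartheta)\Big(1+\frac1{2\gamma}\Big)\Big(1+\frac1k\Big)
 =e\big(\sqrt n+\sqrt{\vartheta/2}\big)^2\Big(1+\frac1k\Big).
\]
Apply Lemma~\ref{lem:general} with $k:=\lceil n^{1/5}\rceil$. Since $\vartheta\le n+1$, the error is $O(n^{4/5})$ as in the previous proof. The last assertion of the theorem is the second part of Lemma~\ref{lem:barrier}.
\end{proof}

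\end{document}
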